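\documentclass[12pt]{article}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Learning from witnessing without traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pich (2020) proved that an efficient interactive protocol which finds errors of
most p-size circuits attempting to compute a fixed function yields
subexponential-size circuits learning p-size circuits with membership queries.
His proof constructs, by induction, a frequent trace of the protocol. We give a
short self-contained proof which uses neither traces nor a hybrid argument: one
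telescoping sum shows that some round of the protocol is already a predictor.
The proof also improves the confidence and the advantage of the learner from
$2^{-O(n^2)}$ to $2^{-O(n)}$, and it applies to $r$-round protocols as soon as
their success probability noticeably exceeds that of blind guessing, $1-2^{-r}$.
\end{abstract}

\section{Introduction}

A proof of a circuit lower bound often contains an algorithm, and sometimes this
algorithm can be used for learning. Blum, Furst, Kearns and Lipton \cite{BFKL}
obtained average-case learning from distinguishers. Carmosino, Impagliazzo,
Kabanets and Kolokolova \cite{CIKK} obtained learning with membership queries
from the natural proofs of Razborov and Rudich \cite{RR}.
\medskip

Pich \cite{P} considered another kind of constructivity, modelled on the KPT
witnessing theorem of bounded arithmetic \cite{KPT}. An algorithm queries a small
circuit $D$ with $n$ inputs and tries to name an unqueried input on which $D$
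differs from a fixed function $H$. It has $\log n$ attempts and is corrected after
each unsuccessful one. The main theorem of \cite{P} says that if such algorithms
of size $2^{O(n)}$ succeed with probability $1-3/n^3$, then small circuits with
$n^d$ inputs can be learned by circuits of size $2^{O(n)}$.

\subsection{Our contribution}

We give a simpler proof of this theorem, with a weaker assumption and a stronger
conclusion, cf.\ Theorem \ref{t:main}.

\medskip
\noindent {\bf Learning from a single round.} If a protocol does better than blind
guessing, then in some round its candidate is more often right than wrong. This
round predicts the value $D(x)$ from the other values of $D$: plant an error at
$x$, run the protocol, and if it finds the planted error in that round, predict
that the error was there to begin with. When $D$ is an output of the
Nisan-Wigderson generator based on the target circuit, the other values of $D$
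can be read from small tables, and the predictor becomes a hypothesis.

\medskip
\noindent {\bf {\em Relation to earlier proofs.}} The proof in \cite{P} adapts a
method of Kraj\'{i}\v{c}ek \cite{K}, which is also behind the unprovability
results in \cite{Pba,PS,LO,JT}.\footnote{Our comparisons refer to the 2020 text of
\cite{P}. The abstract of a later revision \cite{Prev} describes its proof as based
on the same method. We have not seen the body of that revision.} It builds a
frequent \emph{trace}, a whole sequence of candidates, one element at a time. The
induction has to control how often the trace occurs, how often it continues and
how often it ends in failure. These properties must then survive fixing a part of
the seed, and the learner must guess the entire trace. We leave all candidates but
one unspecified. The induction and the fixing argument are then unnecessary, and
the one identity (\ref{e:tele}) takes their place.

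The other ingredients are borrowed. The design and the tables are due to Nisan and
Wigderson \cite{NW}. Computing the design by small circuits and filling the tables
by membership queries comes from \cite{CIKK}. Predicting $1-H(x)$ at a guessed
candidate $x$, and a default bit elsewhere, comes from \cite{K,Pba,P}. Predictors
which choose their own unqueried challenge go back to Goldreich, Goldwasser and
Micali \cite{GGM}, and the weights in (\ref{e:tele}) are the stakes of the classical
doubling strategy in gambling.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary. Circuits have gates of fan-in
at most two, apart from oracle gates, and `size $s$' means size at most $s$. All
random choices are uniform unless stated otherwise.

\begin{definition}[PAC learning]
A randomized oracle circuit $L$ learns a class of Boolean functions over the
uniform distribution with confidence $\delta$ up to error $\eta$ if, for every $f$
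in the class, $L^f$ outputs with probability at least $\delta$ a description of a
circuit $h$ with $\Pr_u[h(u)\ne f(u)]\le\eta$. Its membership queries are
non-adaptive if they are determined by its random bits alone.
\end{definition}

\begin{definition}[Witnessing protocol]\label{d:prot}
Let $H:\{0,1\}^n\to\{0,1\}$. An $r$-round protocol for $H$ is a sequence
$W=(W_1,\dots,W_r)$ of oracle circuits, which runs on a function
$D:\{0,1\}^n\to\{0,1\}$ as follows. In round $t$, the circuit $W_t$ receives the
transcript of the earlier rounds, queries $D$ and outputs a candidate
$x_t\in\{0,1\}^n$. If $D(x_t)\ne H(x_t)$ and none of $W_1,\dots,W_t$ has queried
$x_t$, the protocol stops, and we say that it \emph{finds $x_t$ in round $t$}.
Otherwise the correction $D(x_t),H(x_t)$ is added to the transcript. The protocol
\emph{succeeds} on $D$ if it finds some input in some round.
\end{definition}

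Every run which is successful in the sense of \cite{P} is successful in the sense
of Definition~\ref{d:prot}.

\section{Learning from witnessing lower bounds}

\begin{theorem}[Learning from interactive witnessing]\label{t:main}
Let $n,d\ge 2$; $k,K\ge 1$; $r\in[n]$; $\epsilon>0$ and $H:\{0,1\}^n\to\{0,1\}$.
Let $W^1,\dots,W^b$, with $b\le 2^{Kn}$, be $r$-round protocols for $H$ consisting
of circuits of size $2^{Kn}$. Assume that for every distribution $\mathcal{R}$ on
circuits with $n$ inputs and size $n^{10dk}$ there is $j\in[b]$ such that
$$\Pr_{D\sim\mathcal{R}}[W^j\text{ succeeds on }D]\ \ge\ 1-2^{-r}+\epsilon.$$
Then circuits with $n^d$ inputs and size $n^{dk}$ are learnable over the uniform
distribution by circuits of size $2^{K'n}$ with non-adaptive membership queries
and confidence $\epsilon/2^{K'n}$, up to error $1/2-\epsilon/2^{n+2}$. The constant
$K'$ depends only on $K$.
\end{theorem}

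The main theorem of Pich \cite[Theorem 1]{P} assumes $r=\lfloor\log n\rfloor$
rounds and success probability $1-3/n^3$, and concludes confidence $2^{-K'n^2}$ and
error $1/2-2^{-K'n^2}$. It is the case $\epsilon=1/(4n)$ of Theorem \ref{t:main},
because then $2^{-r}-\epsilon\ge 3/(4n)\ge 3/n^3$. After increasing $K'$ by $3$ we
get its conclusion with $n$ in place of $n^2$.

\begin{proof}
Put $N=n^d$ and let $C$ be the target circuit, with $N$ inputs and size $N^k$. No
protocol succeeds on $H$ itself, so by the assumption $H$ has no circuit of size
$N^{10k}$. It does have one of size $2^{10n}$, and therefore $N<2^n$.

\medskip
\noindent {\bf The generator.} Let $\F$ be the field with $q=2^\ell$ elements, where
$N\le q<2N$, and index the inputs of $C$ by a set $A\subseteq\F$ of size $N$. For
$x\in\{0,1\}^n$, let $P_x$ be the polynomial over $\F$ of degree less than $n$ whose
coefficients are the bits of $x$, and let $J_x=\{(a,P_x(a))\mid a\in A\}$. Two
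distinct such polynomials agree on fewer than $n$ points, so
\begin{equation}\label{e:design}
|J_x\cap J_y|<n\quad\text{for }x\ne y.
\end{equation}
For a seed $w:A\times\F\to\{0,1\}$ define
$$D_w(x)=C(w|J_x),\qquad\text{where }\ w|J_x=\big(w(a,P_x(a))\big)_{a\in A}.$$
For fixed $w$ and $a$, the bit $w(a,P_x(a))$ is a function of the $\ell$ bits of
$P_x(a)$, each of which is a parity of bits of $x$. It can thus be computed from
$x$ with $4q+4n\ell\le 6N^2$ gates, and $D_w$ has a circuit of size
$N^k+6N^3\le N^{10k}$. By the assumption, some protocol $W^{j^*}$ succeeds on $D_w$
for at least a $1-2^{-r}+\epsilon$ fraction of seeds $w$.

\medskip
\noindent {\bf The predictor.} For a function $D$, let $D^x$ be $D$ with its value at
$x$ set to $1-H(x)$. For $j\in[b]$, $t\in[r]$ and $c\in\{0,1\}$ define
$$g_{j,t,c}(D,x)=\begin{cases}
1-H(x)&\text{if $W^j$, run on $D^x$, finds $x$ in round $t$,}\\
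c&\text{otherwise.}\end{cases}$$
This bit does not depend on $D(x)$. Put $\gamma=\epsilon/2^{n+1}$.

\begin{claim}\label{claim}
There is $t^*\in[r]$ such that
$\Pr_{w,x,c}[g_{j^*,t^*,c}(D_w,x)=D_w(x)]\ge 1/2+\gamma$.
\end{claim}

Let $p_t$ be the probability that $W^{j^*}$, run on $D_w$, finds nothing in the first
$t$ rounds. Then $p_0=1$ and $p_r\le 2^{-r}-\epsilon$, so
\begin{equation}\label{e:tele}
\sum_{t=1}^r 2^{t-1}(p_{t-1}-2p_t)\ =\ 1-2^rp_r\ \ge\ 2^r\epsilon.
\end{equation}
The weights $2^{t-1}$ sum to less than $2^r$, hence some $t=t^*$ satisfies
$p_{t-1}-2p_t\ge\epsilon$. Fix it, write $D=D_w$, and call $x$ \emph{marked} if
$W^{j^*}$, run on $D^x$, finds $x$ in round $t$. On an unmarked $x$ the prediction is
the random bit $c$. On a marked $x$ there are two cases.
\begin{itemize}
\item The prediction is right, i.e.\ $D(x)\ne H(x)$. Then $D^x=D$. So there is
exactly one such $x$ if the run on $D$ succeeds in round $t$, and none otherwise.
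Over $w$ and $x$, this case has probability $(p_{t-1}-p_t)/2^n$.

\item The prediction is wrong, i.e.\ $D(x)=H(x)$. The run on $D^x$ does not query
$x$. Nor is $x$ an earlier candidate, since it would have been found earlier. So
the run on $D$ is the same until it outputs $x_t=x$, and it finds nothing in the
first $t$ rounds. As this run determines $x$, the case has probability at most
$p_t/2^n$.
\end{itemize}
The prediction is therefore right with probability at least
$1/2+(p_{t-1}-2p_t)/2^{n+1}$, which proves the claim.

\medskip
\noindent {\bf The learner.} Choose $j,t,c,x$ and $w$ at random. For
$u\in\{0,1\}^A$, let $w^u$ be $w$ with $u$ written on the positions $J_x$, so that
$D_{w^u}(x)=C(u)$. The learner outputs a circuit computing
$$h(u)=g_{j,t,c}(D_{w^u},x).$$
To evaluate $h(u)$ we need only the values $D_{w^u}(y)=C(w^u|J_y)$ for $y\ne x$. By
(\ref{e:design}), the string $w^u|J_y$ depends on a fixed set of fewer than $n$ bits
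of $u$. For each $y\ne x$ the learner queries $C$ on all possible values of this
string and stores the answers in a table inside $h$. These are fewer than $2^{2n}$
queries, determined by $x$ and $w$. Given $u$, the circuit $h$ reads the truth-table
of $(D_{w^u})^x$ off the tables and the truth-table of $H$, and simulates $W^j$ on
it. With the protocols, the sets $J_y$ and the truth-table of $H$ as advice, both
$h$ and the learner run in time polynomial in $2^{Kn}$ and $N<2^n$. They thus have
circuits of size $2^{O(Kn)}$, with an absolute constant in the exponent.

Suppose that $j=j^*$ and $t=t^*$. This has probability at least $1/(4br)$, allowing
for sampling $j$ and $t$ from random bits. For random $x,w,u$ the seed $w^u$ is
uniform and independent of $x$, so Claim \ref{claim} gives
$$\mathop{\mathbb{E}}_{x,w,c}\ \Pr_u[h(u)=C(u)]\ \ge\ 1/2+\gamma.$$
The inner probability is at most $1$, so it is at least $1/2+\gamma/2$ for at least
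a $\gamma$ fraction of triples $x,w,c$. The learner therefore achieves error
$1/2-\epsilon/2^{n+2}$ with confidence $\gamma/(4br)\ge\epsilon/2^{(K+4)n}$.
\end{proof}

\noindent {\bf Comparison to natural proofs.} An $r$-round protocol fails on a random
function with probability at least $2^{-r}$, so the protocols of Theorem
\ref{t:main} are also distinguishers, and one could continue as in \cite{CIKK}. That
route needs the bound for random functions, a hybrid argument over the $2^n$ outputs
of the generator and Yao's conversion of distinguishers into predictors \cite{Y},
followed by the same tables and averaging as above. Claim \ref{claim} replaces the
first three steps by using the predictor which the protocol already contains.

\medskip
\noindent {\bf The success probability.} Pich \cite{P} observed that the anticheckers
of Lipton and Young \cite{LY} achieve success probability $1-(2/3)^r$ for every
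sufficiently hard $H$. For a random $H$, blind guessing nearly meets the assumption
of Theorem \ref{t:main}. The following proposition is not used in the proof above.

\begin{proposition}[Witnessing by guessing]\label{p:guess}
Let $s$ be a polynomial, $n$ sufficiently big and $r\in[n]$. There are
$H:\{0,1\}^n\to\{0,1\}$ and at most $2^n$ protocols for $H$, with $r$ rounds and
p-size circuits, such that for every distribution on circuits with $n$ inputs and
size $s(n)$ one of the protocols succeeds with probability at least
$1-2^{-r}-2^{-n/3}$.
\end{proposition}

\begin{proof}
Fix $b=\lfloor 2^n/r\rfloor$ disjoint sets of $r$ inputs. Let $W^j$ propose the
elements of the $j$-th set in turn, without making queries. It fails on $D$ exactly
when $D$ and $H$ agree on this set. For fixed $D$ and random $H$, these $b$ events
are independent and each has probability $2^{-r}$. By Hoeffding's inequality, more
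than a $2^{-r}+2^{-n/3}$ fraction of them occur with probability at most
$\exp(-2b\,2^{-2n/3})\le\exp(-2^{n/3}/n)$. There are only $2^{poly(n)}$ circuits of
size $s(n)$, so for some $H$ this happens for none of them. Averaging over any
distribution on circuits gives the required $j$.
\end{proof}

Hence Theorem \ref{t:main} with the threshold $1-2^{-r}$ lowered to
$1-2^{-r}-2^{1-n/3}$ would give an unconditional learning algorithm for p-size
circuits.

\section{Concluding remarks and open problems}

\noindent {\bf Traces in bounded arithmetic.} Frequent traces are still the tool
used to analyze Student-Teacher games in unprovability results, see e.g.\
\cite[Lemma 6.9]{JT}. There the corrections contain witnesses and the circuits are
given by their descriptions. Can the choice of a single round by (\ref{e:tele})
replace the traces in that setting too, and allow more rounds?

\medskip
\noindent {\bf The cost of guessing the candidate.} The advantage of our hypothesis
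is exponentially smaller than $\epsilon$ because the learner has to guess $x$. Is
there an equally direct construction with advantage $poly(\epsilon,1/n)$ which does
not go through hardness amplification?

\end{document}
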